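\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title[Detection thresholds for a selective sweep]{Detection thresholds for a selective sweep on a long recombining chromosome}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which selective sweeps a genome scan can detect. In a Moran population, an allele of scaled advantage $\alpha$ spreads at an unknown position on a chromosome of scaled length $R$. The critical strength is $2\log R$. Below it no test can tell the sweep from neutrality, even with knowledge of every birth, crossover and mutation. Above it a short time series suffices, and a sample of $O(\log R)$ present-day genomes comes within a factor $\log\log R$. For a fixed number $n$ of present-day genomes and $\alpha=R^\beta$, we compute the limiting power of the best test in the diffusion regime. It is a step function of $\beta$, given by the tail of an explicit count of hitchhiking tracts. For large samples taken at the end of the sweep, the transition occurs at $\beta\sim1/(2n)$.
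\end{abstract}

\maketitle

\section*{Introduction}

We study the limits of detecting a beneficial mutation from genetic data. A mutation which spreads quickly carries linked neutral variants with it, and genome scans look for the resulting long shared haplotypes. But neutral alleles also spread quickly from time to time, and a long chromosome gives them many opportunities to do so. We ask how strong a sweep must be, and how many genomes must be sequenced, for it to stand out from all these neutral accidents.

The theory of hitchhiking began with Maynard Smith and Haigh \cite{MSH} and was put in genealogical terms by Kaplan, Hudson and Langley \cite{KHL}. Approximate sampling formulas were proved for one neutral locus by Schweinsberg and Durrett \cite{SD} and by Etheridge, Pfaffelhuber and Wakolbinger \cite{EPW}, and for several loci by Pfaffelhuber and Studeny \cite{PS} and Leocard \cite{Leo}. Brink-Spalink and Smadi \cite{BS} treated two loci in a population whose size is regulated by competition. Such descriptions are the basis of tests for selection \cite{KS,Nie}, whose performance has been assessed mainly by simulation \cite{TCP}.

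These works describe what a sweep looks like. They do not say when it can be recognised, since that requires a bound valid for every test and a control of the entire chromosome. We prove such bounds, together with tests which attain them. The first result is an absolute threshold, valid whatever is observed. The second is the exact limiting power available from $n$ present-day genomes. It turns on an effect found in \cite{PS,BS}: late in the sweep, recombination between carriers splits a chromosome into pieces which later rejoin at the founder. For a large sample taken at the end of the sweep, this effect doubles the evidence supplied by each genome.

Section \ref{sec:model} contains the model and the results, and Section \ref{sec:comp} relates them to the literature. In Section \ref{sec:dyn} we describe the sweep and represent it as a conditioned neutral genealogy. The theorems are proved in Section \ref{sec:proofs}, the second one from four propositions established in Sections \ref{sec:local} to \ref{sec:test}. Two technical lemmas are proved in the Appendix.

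\section{Model and results}\label{sec:model}

The population consists of $N$ haploid individuals, each with a chromosome $[0,R]$, where $R\le N/2$. At rate $N^2/2$ we draw three individuals $j,p,p'$ independently and uniformly, and a point $U$ uniformly in $[0,N/2]$. Individual $j$ is replaced by a child who inherits from $p$ to the left of $U$ and from $p'$ to the right of $U$. Each individual acquires neutral mutations, always at new sites, at a fixed rate $\theta>0$ per unit length. Thus two lineages coalesce at rate $1$, and a lineage recombines at rate $1$ per unit length. The case $R=N/2$ corresponds to one crossover per birth. We denote by $\P_0$ the stationary law of this neutral model. The present is time $0$.

Let $1\le\alpha\le\sqrt N$ and $\sigma=\alpha/N$. Under the law $\P_{x,t}$ of a \emph{sweep at position $x$ of age $t$}, a uniformly chosen individual, the founder, receives at time $-t$ an additional mutation $B$ at $x$. From then on, births which increase the number of carriers of $B$ have their rate multiplied by $e^\sigma$, and those which decrease it by $e^{-\sigma}$. We condition on the eventual fixation of $B$, and write $b$ for the wild type. Before conditioning, the frequency of $B$ is close for large $N$ to the solution of
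$$d\xi=\alpha\xi(1-\xi)\,dv+\sqrt{\xi(1-\xi)}\,dW.$$
So $\alpha$ is the usual parameter $N_es$, and $R$ is $N_e$ times the map length. We set
$$\ell=\log\alpha,\qquad \tau=\ell/\alpha,\qquad h=\sqrt\ell/\alpha .$$
The sweep lasts for a time close to $2\tau$.

\begin{defi}
The \emph{complete history} is the list of all births up to time $0$, with their parents and crossover points, and of all mutations, with their times, positions and first carriers. The mutation $B$ appears in this list, but is not marked as beneficial. The \emph{polymorphism data} of a sample consist of the position and the carriers of each mutation carried by some, but not all, sampled genomes.
\end{defi}

A test is \emph{consistent} if it rejects with probability tending to $0$ under $\P_0$ and to $1$ under $\P_{x,t}$, uniformly in $x$ and in the stated ages.

\begin{theo}[Absolute threshold]\label{th1}
Let $R\to\infty$, with $N\ge2R$ arbitrary.
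\begin{enumerate}
\item[i)] Assume $\limsup\alpha/\log R<2$. Let $x$ be uniform on $[0,R]$ and $t$ uniform on an interval $I\subset[0,1]$ of length $R^{-o(1)}$. Then the total variation distance between the laws of the complete history with and without the sweep tends to $0$.
\item[ii)] Assume $\alpha=c\log R$ with $c>2$. For ages $t\in[2\tau,1]$ there is a consistent test which uses $O(\log R)$ genomes at each of $O(\log R)$ dates.
\item[iii)] Assume $\alpha/(\log R\,\log\log R)\to\infty$. For ages $t\in[2\tau,3\tau]$ there is a consistent test which uses the polymorphism data of $2\lceil\log R\rceil$ genomes sampled at time $0$.
\end{enumerate}
\end{theo}

In the range $1\ll\alpha<2\log R$ selection is effective, as it multiplies the fixation probability by about $2\alpha$. Yet no amount of data reveals a single such sweep. Part iii) is achieved by a classical test, which looks for a window where half of the sample shares one haplotype.

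We now turn to samples of fixed size. The answer involves the following random set, which describes the part of a sampled chromosome inherited from the founder, with distances measured from $x$ in units of $1/\tau$.

\begin{defi}\label{def:H}
Let $\kappa>0$. Cut each of the half-lines $(0,\infty)$ and $(-\infty,0)$ at the points of a Poisson process of intensity $\kappa$. Give each piece an independent standard exponential variable $E$, and keep the points $y$ of the piece with $|y|<E$. Let $\HH$ be the closure of the set of points kept. For independent copies $\HH_1,\dots,\HH_n$ we set
$$K_n=\sum_{i=1}^n c(\HH_i)-c\Big(\bigcup_{i=1}^n\HH_i\Big),$$
where $c(\cdot)$ is the number of connected components.
\end{defi}

\begin{theo}[Power of $n$ genomes]\label{th2}
Fix $n\ge2$, $\kappa>0$ and $\beta\in(0,1)$ such that $1/\beta$ is not an integer. Let $\alpha=R^\beta$ and $t=(1+\kappa)\tau$, and let $x$ be uniform on $[0,R]$. Denote by $D_{N,R}$ the total variation distance between the laws, with and without the sweep, of the polymorphism data of $n$ genomes sampled at time $0$. Then
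$$\lim_{R\to\infty}\limsup_{N\to\infty}\Big|D_{N,R}-\P\big(K_n\ge\lfloor1/\beta\rfloor\big)\Big|=0 .$$
The limit is attained by an explicit test whose probability of a false alarm tends to $0$.
\end{theo}

The reason is as follows. A neutral genealogy needs $K_n$ recent coalescences to reproduce the shared tracts left by the sweep. In a window of length about $\alpha$ each of them has probability about $1/\alpha$, and there are about $R/\alpha$ windows. Hence chance reproduces the pattern somewhere if and only if $\alpha^{K_n+1}<R$. Since $K_n$ is random, a given sweep may or may not be detectable.

The variable $K_n$ is unbounded and its smallest value is $n-1$. So the limiting power is positive for every $\beta$, and it equals one exactly when $\beta>1/n$. On each side of the origin, new components of $\HH$ start at distance $y$ with intensity $\kappa e^{-y}(1-e^{-y})$, and new components of $\bigcup_i\HH_i$ with intensity $n\kappa e^{-y}(1-e^{-y})^n$. Therefore $\E[c(\HH)]=1+\kappa$ and
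$$\E[K_n]=n-1+\kappa\,\frac{n(n-1)}{n+1},\qquad \frac{K_n}{n}\longrightarrow1+\kappa\quad\text{in probability}.$$
For large $n$ the limiting power thus passes from $0$ to $1$ at $\beta\sim1/((1+\kappa)n)$. Sampling at the end of the sweep corresponds to $\kappa=1$ and gives $\beta\sim1/(2n)$. Without the cuts in Definition \ref{def:H} one would have $K_n=n-1$ and the threshold $1/n$. Notice also that, on this time scale, an older sweep is easier to detect.

\section{Comparison with previous work}\label{sec:comp}

The set $\HH$ is a continuous version of the multilocus approximations of \cite{PS,Leo,BS}, and we claim no novelty for this local picture. For $0<y_1<y_2$, put $q_1=e^{-y_1}$, $q_2=e^{-(y_2-y_1)}$ and $\bar q_2=q_2^\kappa$. Then
$$\P(y_1,y_2\in\HH)=q_1q_2\big[1-(1-q_1)(1-\bar q_2)\big],$$
which is the probability $p_1$ in Theorem 1 of \cite{BS}. There $\kappa$ is the ratio $S_{aA}/|S_{Aa}|$ of the invasion fitnesses. Those results concern finitely many loci close to the selected site. Theorem \ref{th2} requires an approximation in total variation on the whole chromosome, where the number of coalescences during the sweep is in general a power of $R$.

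The likelihood of a frequency path under selection goes back to Watterson \cite{Wat}; see \cite{SGE} for its use with conditioned paths and \cite{FKP} for tests on time series. The test in Theorem \ref{th1} iii) is a version of the haplotype test of Hudson et al.\ \cite{Hud94}. Durrett and Schweinsberg \cite{DS} observed that tests based on one locus cannot have full power against recurrent sweeps, because the sweeps may miss the sample. That obstruction is different from ours, where the sweep always affects the sample. Lower bounds valid for all methods exist for demographic inference \cite{TS}, but we know of none for the genome-wide detection of a sweep.

Three ingredients of the proofs are borrowed. The truncated second moment method is standard in signal detection \cite{IS}. Writing an exponential weight as the void probability of a Poisson process is the basis of exact simulation algorithms \cite{JS}. Building a genealogy conditionally on part of it is familiar from \cite{RHGS}. We combine the last two ideas to write the sweep as a neutral genealogy conditioned on an event which involves few lineages.

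Our results concern one sweep on a neutral background, in a population of constant size. We do not treat the varying size of \cite{BS}. For present-day samples, the factor $\log\log R$ between parts i) and iii) of Theorem \ref{th1} remains open.

\section{Dynamics of the sweep and couplings}\label{sec:dyn}

We write ``with high probability'' for a probability tending to one as $R\to\infty$. The letters $C$ and $c$ denote positive constants, and $\tO(f)$ denotes a quantity bounded by $\ell^Cf$.

\subsection{The three phases}
The frequency of $B$ is small for a time close to $\tau$, then follows the logistic curve $\varphi(z)=1/(1+e^{-z})$, and finally stays close to one. We need the following form of this well known description (compare \cite[Lemma 3.1]{EPW}). It is proved in the Appendix.

\begin{lem}\label{lem:path}
Let $\alpha\to\infty$, and let $\xi_v$ be the frequency of $B$ at time $v$ after its appearance. With high probability, uniformly in $N\ge\alpha^2$,
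\begin{align*}
\xi_v&\le e^{\sqrt\ell/2}e^{\alpha(v-\tau)}\quad(v\ge0),&
1-\xi_v&\le e^{\sqrt\ell/2}\big(e^{\alpha(\tau-v)}\vee\alpha^{-1}\big)\quad(v\ge0),\\
\xi_v&\ge e^{-\sqrt\ell/2}\big(1\wedge e^{\alpha(v-\tau)}\big)\quad(v\ge h),&
1-\xi_v&\ge e^{-\sqrt\ell/2}\big(1\wedge e^{\alpha(\tau-v)}\big)\quad(v\le2\tau-h).
\end{align*}
Moreover there is a random time $V$, with $|V-\tau|\le h$ with high probability, such that $\xi_{V+z/\alpha}-\varphi(z)\to0$ in probability, uniformly for bounded $z$.
\end{lem}

\subsection{Likelihood ratios}
For $m=(x,t,i)$, let $X_m(v)$ be the number of individuals at time $v$ whose site $x$ descends from individual $i$ at time $-t$. Under $\P_0$ this process jumps up and down at the same rate $X_m(N-X_m)/2$. Hence for every real $\lambda$,
\begin{equation}\label{mart}
\exp\Big(\lambda X_m(v)-(\cosh\lambda-1)\int_{-t}^vX_m(N-X_m)\Big)\quad\text{is a martingale.}
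\end{equation}
For $\lambda=\sigma$ it is, up to a constant, the density of the model with selection before conditioning. The fixation probability from $X$ carriers is proportional to $1-e^{-2\sigma X}$. So, given that the founder is $i$, the births up to time $0$ have density
\begin{equation}\label{Z}
Z_m=u(X_m(0))\,e^{-\gamma Q_m}
\end{equation}
with respect to $\P_0$, where
$$u(X)=\frac{\sinh\sigma X}{\sinh\sigma},\qquad\gamma=\cosh\sigma-1,\qquad Q_m=\int_{-t}^0X_m(N-X_m).$$

\subsection{The sweep as a conditioned neutral genealogy}\label{sec:probes}
Fix $x$ and $t$, and add the following marks to the neutral model. During $[-t,0]$ each unordered pair of individuals is \emph{probed} at rate $\gamma$. At time $0$ each individual is probed with probability $1-e^{-\sigma}$. We trace site $x$ of all probed individuals back to time $-t$. Let $\mathcal E$ be the event that
\begin{enumerate}
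\item[$\bullet$] at least one individual is probed at time $0$, and all such individuals have the same ancestor $f$ at time $-t$;
\item[$\bullet$] no probed pair has exactly one member descending from $f$.
\end{enumerate}
With $m=(x,t,i)$ and $X=X_m(0)$,
$$\P_0(\mathcal E,\ f=i\mid\text{births})=e^{-\sigma(N-X)}(1-e^{-\sigma X})e^{-\gamma Q_m}=\frac{2e^{-\alpha}\sinh\sigma}{1+e^{-\sigma X}}\,Z_m .$$
Put $\tP_{x,t}=\P_0(\cdot\mid\mathcal E)$, and place the mutation $B$ on $f$. Then $\P_0(\mathcal E)\ge\alpha e^{-\alpha}$, and the law of the population under $\tP_{x,t}$ has a density proportional to $1/(1+e^{-\sigma X})$ with respect to $\P_{x,t}$. In the setting of Theorem \ref{th2} we have $X/N\to1$ in probability by Lemma \ref{lem:path}. So the two laws are at distance $o(1)$, uniformly in $N$, and we may work with $\tP_{x,t}$.

Now let $N\to\infty$ with the other parameters fixed, and let $s\ge0$ denote time measured backwards. The \emph{material} we follow consists of the sampled sites $(i,y)\in\{1,\dots,n\}\times[0,R]$ and of the \emph{probes}, which are copies of site $x$ in the probed individuals. Probes are erased at time $s=t$. A lineage is the set of material carried by one ancestor, and its \emph{hull} is the smallest interval containing the positions of this material.

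Under $\P_0$ the transition rates converge, so the genealogy converges in total variation to the ancestral recombination graph $\G$ of \cite{Hud83}, with immigration of probes. In $\G$ each pair of lineages coalesces at rate $1$, and each lineage is split by crossovers falling at rate $1$ per unit length of its hull. As $\P_0(\mathcal E)$ is bounded below uniformly in $N$, the genealogy under $\tP_{x,t}$ converges in total variation to $\G$ conditioned on $\mathcal E$. We keep the notations $\P_0$ and $\tP_{x,t}$ for these limits.

The same limit has a second, classical description, as the structured ancestral recombination graph \cite{KHL,BES,PS}. Given the frequency $\xi(s)$ of $B$, each lineage carries the label $B$ or $b$ of its host.
\begin{enumerate}
\item[$\bullet$] Two $B$-lineages coalesce at rate $1/\xi(s)$, and two $b$-lineages at rate $1/(1-\xi(s))$.
\item[$\bullet$] Crossovers fall at rate $1$ per unit length on the smallest interval containing $x$ and the hull. The part separated from $x$ gets a new label, equal to $B$ with probability $\xi(s)$. The initial labels are drawn in the same way.
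\item[$\bullet$] By time $t$ all $B$-lineages have merged into the founder. Afterwards the evolution is neutral.
\end{enumerate}
Given $\xi$, the probes are additional lineages of this process. At time $0$ there is a Poisson$(\alpha\xi(0))$ number of $B$-probes, conditioned to be positive. Later, pairs of $B$-probes appear at rate $\alpha^2\xi^2/4$ and pairs of $b$-probes at rate $\alpha^2(1-\xi)^2/4$. We use the second description near $x$ and the first one far from $x$.

\subsection{Coupling of restricted genealogies}
For a set $S$ of material, let $\G_S$ be the restriction of $\G$ to $S$. A transition is \emph{visible} in $\G_S$ if it is the appearance of a probe of $S$, a coalescence of two lineages which both meet $S$, or a crossover in the hull of the $S$-material of a lineage. The path of $\G_S$ records the visible transitions, including crossover positions. When $S$ is a set of positions, we mean all sampled sites at these positions.

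The rates of visible transitions depend only on $\G_S$, and each of them corresponds to a unique transition of $\G$. The density of a path of $\G$ therefore factorises. Conditionally on $\G_S=z$, the visible transitions are \emph{imposed} by $z$, and all others occur at their usual rates.

\begin{lem}\label{lem:couple}
Let $S_0=S_1\cap S_2$. Call a transition \emph{joint} if it is visible in $\G_{S_1}$ and in $\G_{S_2}$, but not in $\G_{S_0}$. Condition on $\G_{S_1}=z$, and give each currently possible joint transition an \emph{extra clock} which rings at its usual rate. Then $\G_{S_2}$ can be coupled with a process distributed as $\G_{S_2}$ given $\G_{S_0}=z_{S_0}$, so that the two agree until $z$ imposes a joint transition or an extra clock rings.
\end{lem}

\begin{proof}
Both processes make the transitions imposed by $z_{S_0}$. In the second process all other transitions occur at their usual rates. In the first this is true of those which are not joint, while the joint ones occur only when imposed. Use common clocks for the former, and drive the joint transitions of the second process by the extra clocks.
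\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th1}}\

\noindent\textbf{Part i).} The mutations with age in $I$ form a Poisson process of triples $m=(x,t,i)$, independent of the births, with uniform intensity and total mean $\nu=\theta RN|I|$. By \eqref{Z} and the Mecke formula, the likelihood ratio of the complete history is $L=\nu^{-1}\sum_mZ_m$, the sum running over these mutations.

Choose $p>1$ and $\eps>0$ such that $\alpha\sqrt p/(\sqrt p+1)\le(1-2\eps)\log R$ for large $R$. Put $\Gamma=R^{1-\eps}$ and $\hat Z_m=Z_m\1\{Z_m\le\Gamma X_m(0)\}$. Let $\sigma_p>0$ solve $\cosh\sigma_p-1=p\gamma$, so that $\sigma\le\sigma_p\le p\sigma$ and $N\sigma_p=\sqrt p\,\alpha+o(1)$. Write $X=X_m(0)$. Using $u(X)\le Xe^{\sigma X}$ and then \eqref{mart} with $\lambda=\pm\sigma_p$, we get
$$\E_0\big[Z_m(Z_m/X)^{p-1};X>0\big]\le\frac{e^{N(p\sigma-\sigma_p)}}{\sinh\sigma}\,\E_0\big[\sinh(\sigma_pX)e^{-p\gamma Q_m}\big]\le Ce^{(p-\sqrt p)\alpha}.$$
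Since $p-\sqrt p=(p-1)\sqrt p/(\sqrt p+1)$, Markov's inequality gives $1-\E_0[\hat Z_m]\le CR^{-\eps(p-1)}$. Thus $\hat L=\nu^{-1}\sum_m\hat Z_m$ has mean $1-o(1)$.

By the Mecke formula again, $\E_0[\hat L^2]$ is the sum of a diagonal term and of the average of $\E_0[\hat Z_m\hat Z_{m'}]$ over independent uniform $m$ and $m'$. The diagonal term is at most $\Gamma N/\nu=o(1)$. As $\sum_iX_{(x,t,i)}(0)=N$, the average of $\hat Z_{(x,t,i)}$ over $i$ is at most $\Gamma$. So pairs of positions within distance $R^{\eps/2}$ contribute at most $2\Gamma R^{\eps/2-1}=o(1)$. By Lemma \ref{lem:two}, the other pairs contribute at most $\exp(C\alpha^4R^{-\eps/2})=1+o(1)$. Hence $\hat L\to1$ in $L^2(\P_0)$. The total variation distance is $\E_0[(1-L)_+]\le\E_0|1-\hat L|$, which tends to $0$.

\medskip
\noindent\textbf{Part ii).} Choose $A$ large and then $0<\delta<\varphi(-A)$ so small that
$$\chi:=\varphi(A)-\varphi(-A)-5\delta-\tfrac12-4A\delta>1/c .$$
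Choose $\eps\le\delta^2$ such that $J=2A/\eps$ is an integer. Sample $r=\lceil2\delta^{-2}\log R\rceil$ genomes at each date of a grid of $[-1,0]$ with mesh $\eps/\alpha$. We reject if there are a mutation and consecutive dates $t_0<\dots<t_J$ such that, for every $j$, its sample frequency at $t_j$ is within $\delta$ of $\varphi(-A+j\eps)$. By Lemma \ref{lem:path}, the mutation $B$ has this property with high probability under $\P_{x,t}$.

Under $\P_0$, fix $t_0$ and condition on the history and the sample up to that date. Only mutations which are polymorphic in this sample can cause a rejection, and their expected number is $O(R\log r)$. Consider one of them, with frequency $\xi$. By Hoeffding's inequality, its $J$ later sample frequencies are all within $\delta$ of $\xi$, except with probability $O(R^{-4})$. By \eqref{mart} with $\lambda=\pm4\delta\alpha/(\eps N)$, the probability that $\xi$ moves by more than $\delta$ during a given step is at most $2\exp(-(2+o(1))\delta^2\alpha/\eps)=O(R^{-4})$.

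Outside these events, a rejection forces $\xi$ to stay within $4\delta$ of the logistic curve on $[t_1,t_J]$. As $\int\varphi(1-\varphi)=1$, the logarithm of the martingale \eqref{mart} with $\lambda=\sigma$ then increases over this interval by
$$\alpha\big(\xi(t_J)-\xi(t_1)\big)-(1+o(1))\frac{\alpha^2}2\int_{t_1}^{t_J}\xi(1-\xi)\ \ge\ (\chi-o(1))\alpha .$$
This has probability at most $R^{-c\chi+o(1)}$. Since $c\chi>1$, summing over the mutations and over the $O(\log R)$ dates gives $o(1)$.

\medskip
\noindent\textbf{Part iii).} Let $r=\lceil\log R\rceil$, and cover $[0,R]$ by at most $R$ windows of length $\lambda=e^4r/(2\theta)$. We reject if $r$ of the $2r$ genomes are identical on some window.

Under $\P_0$, let $L_y$ be the total length of the tree of $r$ given genomes at site $y$. Each of these trees is a Kingman coalescent. By Jensen's inequality, the $r$ genomes are identical on a window $\Delta$ with probability
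$$\E_0\Big[e^{-\theta\int_\Delta L_y\,dy}\Big]\le\E_0\big[e^{-\theta\lambda L_0}\big]=\prod_{j=1}^{r-1}\frac j{j+2\theta\lambda}\le e^{-4(r-1)} .$$
The probability of a false alarm is thus at most $R\,4^re^{-4(r-1)}=o(1)$.

Under $\P_{x,t}$, a given sampled genome carries $B$ with high probability. The number of births on its lineage at $x$ during $[-t,0]$ is Poisson with mean $Nt/2$ under $\P_0$. The density of the births under $\P_{x,t}$ is at most $e^\alpha$, and $Nt\ge2\alpha\ell$. So this number is at most $Nt$ with high probability. The density depends only on the individuals who die and on the parents who transmit $x$, so the crossover points remain independent and uniform. Hence a crossover or a neutral mutation hits the lineage, inside the window containing $x$, with probability at most $(2+\theta)\lambda t+o(1)$. This tends to $0$ by the assumption on $\alpha$. By Markov's inequality, half of the sample carries the founder's haplotype on this window with high probability. \hfill$\square$

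\subsection{The genealogy near the sweep and far from it}
From here to the end of Section \ref{sec:test} we work in the setting of Theorem \ref{th2}, in the limit $N\to\infty$. We put
$$k=\lfloor1/\beta\rfloor,\qquad w=\alpha\ell^3,\qquad t^*=\ell^2/\alpha,\qquad\Lambda=\ell^{1/8},$$
so that $k\beta<1<(k+1)\beta$. We take $x\in[w,R-w]$ and measure positions from $x$. We distinguish the zones
$$C_0=[-\Lambda/\tau,\Lambda/\tau],\qquad J=(-w/2,w/2),\qquad W=[-w,w],\qquad M=W\setminus J.$$
Sites outside $W$ are called \emph{far}. The \emph{scaffold} is the restriction of $\G$ to the sites of $W$ and the probes, on the time interval $[0,t^*]$. It determines $\mathcal E$. Consequently the conditional law of $\G$ given the scaffold is the same under $\tP_{x,t}$ and under $\P_0$.

\begin{defi}\label{def:reg}
View a scaffold as a graph, with transitions as vertices and lineages as edges. It is \emph{regular} if it has at most $\alpha\ell^2$ probes and $\ell^{12}$ crossovers, and if on every time interval of length $1/\alpha$ each connected component contains at most $\alpha^{1/3}$ transitions.
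\end{defi}

We generate crossovers with independent Poisson processes $\eta=(\eta_1,\dots,\eta_n)$ of unit intensity on $W\times[0,t^*]$. A point $(y,s)$ of $\eta_i$ splits the lineage carrying $(i,y)$, provided this lineage carries no site $(j,y)$ with $j<i$. Crossovers at positions where a lineage has no sampled site are generated by independent clocks. The left end of a lineage of $\G_W$ is either $-w$ or a point of $\eta$. So the number of these lineages never exceeds $n$ plus the number of points of $\eta$.

\begin{pro}[Genealogy near the selected site]\label{p:local}
Under $\tP_{x,t}$ we can construct the scaffold, $\eta$ and independent copies $\HH_i$ of $\HH$ so that, with $H_i=\HH_i/\tau$, the following holds with high probability.
\begin{enumerate}
\item[a)] The scaffold is regular. The process $\eta$ has at most $\ell^6-n$ points, none of them in $C_0\times[t-h,t]$. For each $i$, the earliest point of $\eta_i$ in $J$ lies outside $C_0$.
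\item[b)] All sampled genomes carry $B$. Each $H_i$ is contained in $C_0$, and is a union of pieces into which $\eta_i$ has cut $W$ by time $t$. The only coalescences of $\G_W$ in $[0,t^*]$ occur during $[t-h,t]$, and they merge exactly these pieces into one lineage.
\item[c)] By time $t^*$, crossovers have separated the components of $\bigcup_iH_i$ from one another.
\end{enumerate}
\end{pro}

\begin{pro}[Genealogy far from the selected site]\label{p:far}
Condition on a regular scaffold $z$, possibly without probes. The law of $\G_{[0,R]\setminus J}$ on $[0,t^*]$ is then within $\tO(\alpha^{-1/3})$, in total variation, of its neutral law given only $\G_M=z_M$. Moreover, except with probability $\tO(\alpha^{-1/3})$, every lineage which at time $t^*$ carries a site of $J$ and a far site also carries a site of $M$.
\end{pro}

\begin{pro}[Neutral imitation of the sweep]\label{p:mimic}
There are nonnegative random variables $F_x$, defined in the neutral model, such that
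$$\tP_{x,t}(A)\ge\E_0[F_x\1_A]-o(1),$$
uniformly in $x$ and in events $A$ depending on the polymorphism data. The average of $F_x$ over $x\in[w,R-w]$ converges to $\P(K_n<k)$ in $L^2(\P_0)$.
\end{pro}

\begin{pro}[An optimal test]\label{p:test}
There is a test on the polymorphism data which rejects with probability $o(1)$ under $\P_0$, and with probability at least $\P(K_n\ge k)-o(1)$ under $\tP_{x,t}$, uniformly in $x$.
\end{pro}

\subsection{Proof of Theorem \ref{th2}}
By Section \ref{sec:probes}, and since $w=o(R)$, we may replace the law of the sweep by the average $\P_1$ of $\tP_{x,t}$ over $x\in[w,R-w]$. Proposition \ref{p:mimic} gives $\P_1(A)\ge\P(K_n<k)\P_0(A)-o(1)$, uniformly in $A$. Hence
$$\P_0(A)-\P_1(A)\le\P(K_n\ge k)+o(1).$$
The test of Proposition \ref{p:test} gives the matching lower bound. \hfill$\square$

\section{Genealogy near the selected site}\label{sec:local}

We prove Proposition \ref{p:local} using the structured description. Condition on a frequency path which satisfies Lemma \ref{lem:path}, and put $s_0=t-\tau=\kappa\tau$.

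\subsection{The sampled lineages}
Until the first coalescence, the lineages of $\G_W$ are pieces of single chromosomes, and their crossovers are independent of $\xi$. Run this fragmentation up to time $t$, ignoring coalescences. Let $H_i$ be the set of $y$ such that the lineage of $(i,y)$ has no crossover between $0$ and $y$ during $[s_0,t]$. At time $s_0$ the chromosome is cut at a Poisson process of intensity $\kappa\tau$. For each piece, and on each side of the origin, the distance to the nearest subsequent crossover on its lineage is exponential with parameter $\tau$. So the sets $\tau H_i$ are the traces on $\tau W$ of independent copies of $\HH$.

Each of the following statements holds with high probability.
\begin{enumerate}
\item[1)] The assertions on $\eta$ in a) are true. Indeed $\eta$ has $2n\ell^5$ points on average, $|C_0|h\to0$ and $|C_0|/w\to0$. There are then at most $\ell^6$ lineages, each recombining at rate at most $2w$, and hence at most $\ell^{12}$ crossovers.
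\item[2)] Every label drawn before $s_0-h$ is $B$, and every label drawn after $s_0+h$ is $b$. Each of the $\tO(1)$ draws fails with probability at most $e^{-\sqrt\ell/2}$.
\item[3)] There is no coalescence of $B$-lineages before $t-h$, of $b$-lineages in $[s_0-h,t]$, or of any lineages in $[t,t^*]$. The rates per pair are at most $\alpha e^{-\sqrt\ell/2}$, $e^{3\sqrt\ell/2}$ and $1$ respectively, there are $\tO(1)$ pairs, and $t^*=\tO(1/\alpha)$.
\item[4)] No lineage meeting $C_0$ has a crossover in $C_0$ during $[s_0-h,s_0+h]\cup[t-h,t]$. The expected number of such lineages is $O(\Lambda)$, and $\Lambda|C_0|h=O(\ell^{-1/4})$.
\item[5)] Every site outside $C_0$ is separated from the origin by a crossover during $[s_0+h,t-h]$. It suffices to check the nearest such site of each piece present at time $s_0+h$. The expected number of failures is at most
$$2n\Big(e^{-\Lambda/2}+\int_{\Lambda/\tau}^\infty te^{-y\tau/2}\,dy\Big)=O(e^{-\Lambda/2}).$$
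\end{enumerate}
On these events $H_i\subset C_0$, and $(i,y)$ has label $B$ at time $t-h$ if and only if $y\in H_i$. During $[t-h,t]$ the $B$-lineages merge into the founder, and no other lineage joins them. This proves b).

With high probability every gap between components of $\bigcup_iH_i$ is longer than $1/(\tau\sqrt\ell)$. After time $t$ it receives crossovers at a rate equal to its length, and $t^*-t\ge\tau\ell/2$. This proves c).

\subsection{Regularity}
The expected number of probes is $O(\alpha\ell)$, so it remains to bound the components. Consider first the genealogy of the probes alone. Put
$$\zeta_B(s)=1\wedge e^{\alpha(s_0-s)},\qquad\zeta_b(s)=\alpha^{-1}\vee\big(1\wedge e^{\alpha(s-s_0)}\big).$$
By Lemma \ref{lem:path}, for each label the frequency of that label is at most $\alpha^{o(1)}\zeta$ on $[0,t]$, where $\zeta$ is the corresponding function. It is at least $\alpha^{-o(1)}\zeta$, except at times where $\zeta=\alpha^{-1+o(1)}$.

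Fix one of the $\tO(1)$ intervals $[j/\alpha,(j+2)/\alpha]\cap[0,t]$, on which $\zeta$ varies by a bounded factor. We claim that the expected number of probe lineages of each label present during this interval is at most $\alpha^{1+o(1)}\zeta$. For $b$ this bounds the number of all probes created so far, because $\zeta_b$ increases. For $B$ it bounds the number of probes created since time $(j-1)/\alpha$. The older ones have gone through a Kingman coalescent for an effective time $u\ge\alpha^{-1-o(1)}/\zeta_B$, which leaves at most $1+2/u$ lineages on average. This proves the claim. By Markov's inequality, the bound $\alpha^{1+o(1)}\zeta$ holds with high probability for the actual numbers, in all intervals.

If $\zeta=\alpha^{-1+o(1)}$, there are only $\alpha^{o(1)}$ such lineages. Otherwise the effective time elapsed during the interval is at most $\alpha^{-1+o(1)}/\zeta$. Five given lineages then merge into one with probability at most $(\alpha^{-1+o(1)}/\zeta)^4$. The expected number of such quintuples is at most $\alpha^{1+o(1)}$. Hence with high probability no component of the probe genealogy contains more than $\alpha^{1/4}$ lineages.

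Every other transition of the scaffold is a crossover, or a coalescence involving a lineage without probes. There are $\tO(1)$ crossovers. The number of lineages without probes starts at $n$, increases by at most one at each crossover and by $\tO(1)$ at time $t$, and decreases at each such coalescence. So there are also $\tO(1)$ of these coalescences. A component of the scaffold therefore contains $\tO(\alpha^{1/4})$ transitions, which ends the proof. \hfill$\square$

\section{Genealogy far from the selected site}\label{sec:far}

We prove Proposition \ref{p:far} by applying Lemma \ref{lem:couple}. Let $S_1$ consist of the sites of $W$ and the probes, and $S_2$ of the sites outside $J$. Then $S_0$ consists of the sites of $M$. We condition throughout on the regular scaffold $z$.

\subsection{Joint transitions}
Call a lineage \emph{free} if it does not meet $S_1$. Call it \emph{stray} if it meets $S_1$ and, on one side of the origin, carries a far site but no site of $M$.

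Every joint transition involves a stray lineage. In a joint coalescence both lineages meet $S_1$ and $S_2$, and one of them misses $M$. That one is stray, and the other is stray or meets $M$. Next consider a joint crossover at $y$. If the lineage misses $M$, it is stray. Otherwise we may assume that $y$ lies to the left of all its sites in $M$. To the left of $y$ it then carries both material in $J$ and a far site. So $y>-w/2$, the lineage has no site of $M$ on the left side, and it is stray.

\subsection{Visits}
Suppose that a free lineage with far sites on the right coalesces with a scaffold lineage which has no site of $M$ on the right. We say that a \emph{visit} starts, at the distance $y$ of the nearest of these far sites. It lasts as long as this site stays on a scaffold lineage without sites of $M$ on the right. Visits on the left are defined in the same way.

A far site which shares its lineage with a site of $M$ on the same side keeps this property until it becomes free. Also, a crossover between two far sites on the same side frees the more distant one. It follows that every stray lineage hosts a visit. Crossovers in $(w/2,y)$ on the host are not imposed, and each of them ends the visit. So a visit at distance $y$ ends at rate at least $y/2$.

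The nearest far site of a free lineage, on a given side, marks an earlier crossover in sampled material. The number of these crossovers at far positions within distance $d$ is dominated by a Poisson variable of mean $2ndt^*$. Except with probability $O(e^{-c\ell^5})$, it is at most $4ndt^*$ for all $d=2^jw$. We stop the process if this fails.

Visits at a distance in $[2^jw,2^{j+1}w)$ then start on a given scaffold lineage at rate $O(2^jwt^*)$, and end at rate at least $2^{j-1}w$. As $R$ is a power of $\alpha$ and $w/\alpha=\ell^3$, the probability that some visit lasts longer than $1/\alpha$ is at most $\alpha^Ce^{-\ell^3/2}$. We discard this event too. A visit present at time $s$ on a given scaffold lineage must then have started during $[s-1/\alpha,s]$ in the same component. By regularity this component has $O(\alpha^{1/3})$ lineages at any time. Summing over the $O(\ell)$ values of $j$, the expected number of such visits is at most
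\begin{equation}\label{p}
p:=C\sum_j\alpha^{1/3}\,\frac{2^jwt^*}{2^{j-1}w}=\tO(\alpha^{-2/3}).
\end{equation}

We also need a bound for pairs. Two visits on the same lineage can be separated, with both continuing, only by a crossover in the hull of $S_1$. They must then be on opposite sides, so the lineage misses $M$ and the crossover is joint. Hence, before the first joint transition, two visits on different lineages have never shared a lineage. They started at different times, and they are ended by different crossover clocks. The bounds on the starting rates and on the survival probabilities therefore multiply. The expected number of pairs of visits, present at time $s$ on two given distinct scaffold lineages, is at most $p^2$.

\subsection{Conclusion}
The scaffold has $\tO(\alpha)$ transitions and lineages. So the probability that the first joint transition is an imposed coalescence of two stray lineages is $\tO(\alpha p^2)=\tO(\alpha^{-1/3})$.

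Any other imposed joint transition involves a lineage carrying a site of $W$. There are $\tO(1)$ such lineages at any time, and $[0,t^*]$ is covered by $\tO(1)$ intervals of length $1/\alpha$. By regularity these lineages take part in $\tO(\alpha^{1/3})$ transitions. Their contribution is $\tO(\alpha^{1/3}p)=\tO(\alpha^{-1/3})$.

The expected total rate of the extra clocks is $\tO(\alpha^2p^2+\alpha p)$ for coalescences and $\tO(wp)$ for crossovers. Multiplying by $t^*$ gives $\tO(\alpha^{-1/3})$ again. Lemma \ref{lem:couple} now yields the first assertion. For the second, the scaffold has $\tO(1)$ lineages at time $t^*$, and by \eqref{p} one of them is stray with probability $\tO(p)$. \hfill$\square$

\section{A neutral imitation of the sweep}\label{sec:mimic}

This section contains the proof of Proposition \ref{p:mimic}. The sweep merges many pieces which need not have been separated, or need not be merged, to produce the same data. We remove these superfluous coalescences.

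\subsection{Construction}
Let $G$ be the event that the conclusions of Proposition \ref{p:local} hold and that $K_n<k$. Its probability $q$ does not depend on $x$ and tends to $\P(K_n<k)$. On $G$, let $z$ be the scaffold. We define another path $z'$ of $\G_W$ on $[0,t^*]$, without probes.

Obtain $\eta'$ from $\eta$ by deleting, for each $i$, the points of $\eta_i$ with time at most $t$ and position in the interior of $H_i$. The crossovers of $z'$ are those generated by $\eta'$. At time $t-h$, each component of each $H_i$ is thus a single lineage. Within each component of $\bigcup_iH_i$ we merge these lineages, always joining two which overlap, in an order fixed by some measurable rule. This takes exactly $K_n$ coalescences. We place them at the ordered values of independent uniform times in $[t-h,t]$. Every lineage of $z'$ occupies an interval, and $z'$ is regular.

Let $\mu$ be the law of $z'$ on $G$, a measure of mass $q$. For a set $A$ of paths, let $\Psi_j(\eta)$ be the sum over all lists of $j$ coalescences, integrated over their ordered times, of the indicator of the following event: the path generated by $\eta$ and these coalescences is in $A$, all its lineages occupy intervals, and there are never more than $\ell^6$ of them. On such a path $\eta$ accounts for all possible crossovers, and the total coalescence rate is at most $\ell^{12}$. Hence
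$$\P_0(\G_W\in A)\ge e^{-\ell^{12}t^*}\sum_j\E[\Psi_j(\eta)],\qquad\mu(A)\le\sum_{j<k}j!\,h^{-j}\,\E[\1_G\Psi_j(\eta')].$$
The deleted points lie in $C_0\times[0,t]$. Summing over all subsets $\eta''$ of the points of $\eta$ in this region, the Mecke formula gives
$$\E[\1_G\Psi_j(\eta')]\le\E\Big[\sum_{\eta''}\Psi_j(\eta\setminus\eta'')\Big]=e^{n|C_0|t}\,\E[\Psi_j(\eta)].$$
As $|C_0|t=O(\Lambda)=o(\ell)$ and $h\ge1/\alpha$, the measure $\mu$ has a density $F_x$ with respect to the neutral law of $\G_W$, and
\begin{equation}\label{Fbound}
F_x\le\alpha^{k-1+o(1)},\qquad\E_0[F_x]=q .
\end{equation}

\subsection{The two paths give the same data}
By Proposition \ref{p:local}, the paths $z$ and $z'$ have three things in common.
\begin{enumerate}
\item[$\bullet$] They have the same restriction to $M$. In both, this restriction has no coalescence, and its crossovers are the points of $\eta_i$ in $M$ and the earliest point of each $\eta_i$ in $J$. None of these was deleted.
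\item[$\bullet$] They induce the same partition of the sites of $W$ at time $t^*$. Indeed they use the same points of $\eta$ after time $t$, and in $z$ the components of $\bigcup_iH_i$ have been separated.
\item[$\bullet$] At every site of $W$ they give the same tree, except for positions and times in $C_0\times[t-h,t]$.
\end{enumerate}
By Proposition \ref{p:far}, we can couple the conditional laws of $\G$ given $z$ and given $z'$ so that, with high probability, their restrictions outside $J$ agree on $[0,t^*]$. By the second assertion of that proposition, the partition of all sites at time $t^*$ is then obtained in both cases by gluing its restrictions to $W$ and to $[0,R]\setminus J$ along $M$. So these partitions agree, and we may use the same genealogy after $t^*$.

We use the same neutral mutations wherever the trees agree. A mutation falls in $C_0\times[t-h,t]$ with probability $O(|C_0|h)=o(1)$. The mutation $B$ is carried by the whole sample and does not appear in the data. Hence the conditional laws of the data given $z$ and given $z'$ are at distance $o(1)$, uniformly on $G$. Taking expectations yields $\tP_{x,t}(A)\ge\E_0[F_x\1_A]-o(1)$.

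\subsection{Second moment}
Let $W_x$ and $W_y$ be the windows around two positions $x$ and $y$, and suppose that they are separated by a gap of length $d>0$. We apply Lemma \ref{lem:couple} to their sites, with $S_0=\emptyset$. Condition on a path of $\G_{W_x}$ for which $F_x>0$. It has at most $\ell^6$ lineages and fewer than $k$ coalescences, all after time $t/2$.

The only joint transitions are coalescences of two lineages which both meet the two windows. Let $Y(s)\le\ell^6$ be the number of lineages meeting both. Each of them is split in the gap at rate $d$. A new one is created only by a coalescence which is not imposed. This happens at a rate at most $\ell^6$ times the number of lineages of $\G_{W_y}$, whose mean is $\tO(1)$. Hence
$$\E[Y(s)]\le ne^{-ds}+\tO(1/d).$$
An imposed coalescence is therefore joint with probability $\tO(\alpha/d)$, and an extra clock rings with probability at most $\ell^6\int_0^{t^*}\E[Y(s)]\,ds=\tO(1/d)$. With \eqref{Fbound} we get
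$$\E_0[F_xF_y]\le q^2+\alpha^{k-1+o(1)}\big(1\wedge\tO(\alpha/d)\big).$$
For overlapping windows we use the bound $\alpha^{k-1+o(1)}$. Averaging over $x$ and $y$, the variance of the average of $F_x$ is at most $\alpha^{k+o(1)}/R$. This tends to $0$ because $k\beta<1$. \hfill$\square$

\section{Counting coalescences in sequence data}\label{sec:test}

We now prove Proposition \ref{p:test}. For a step function $f$ with bounded support, let $V(f)$ be the sum of its upward jumps. The functional $V$ is subadditive. For finite unions of half-open intervals we have $V(\1_A)=c(A)$ and $c(A\cap A')+c(A\cup A')\le c(A)+c(A')$.

\begin{lem}\label{lem:count}
Let $\Delta$ be an interval. For $y\in\Delta$, let $r(y)$ be $n$ minus the number of ancestors of the sample at site $y$ at a given time, and put $r=0$ outside $\Delta$. Then $\G_\Delta$ has had at least $V(r)$ coalescences by that time.
\end{lem}

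\begin{proof}
Let $\Phi$ be the sum over the lineages of $c(A)-1$, where $A$ is the set of positions which the lineage occupies. Then $\Phi$ starts at $0$ and stays nonnegative, and a crossover does not increase it. A coalescence of $A$ and $A'$ adds $\1_{A\cap A'}$ to $r$, and changes $\Phi$ by at most $1-c(A\cap A')$. So the sum of $c(A\cap A')$ over all coalescences is at most their number, and this sum bounds $V(r)$.
\end{proof}

\subsection{The test}
Divide the chromosome into \emph{cells} of length $\alpha/\ell^9$, and group them into \emph{blocks} of $\lfloor\ell^7\rfloor$ consecutive cells. Cover it by $O(R/\alpha)$ \emph{windows} of length $2\alpha$, so that every interval of length $\alpha$ lies in one of them.

A block is \emph{clean}, with partition $\pi$ of $\{1,\dots,n\}$, if
\begin{enumerate}
\item[$\bullet$] two genomes in the same class of $\pi$ differ at no more than $\ell^2$ sites of the block;
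\item[$\bullet$] two genomes in different classes differ at more than $\ell^2$ sites of every cell of the block.
\end{enumerate}
Its \emph{rank} is $n$ minus the number of classes. If $r_1,r_2,\dots$ are the ranks of the clean blocks of a window, from left to right, and $r_0=0$, the \emph{score} of the window is $\sum_j(r_j-r_{j-1})_+$. We reject if some window has score at least $k$.

Let $T_{ij}(y)$ be the coalescence time of genomes $i$ and $j$ at site $y$. Given the genealogy, their number of differences on an interval is Poisson with mean $2\theta\int T_{ij}$.

\subsection{False alarms}
Put $t_1=\ell^5/\alpha$. Each of the following events has probability $O(e^{-c\ell^2})$ under $\P_0$:
\begin{enumerate}
\item[$\bullet$] a given pair has at most $\ell^2$ differences on a given block, although $\int T_{ij}>\ell^2/\theta$ there;
\item[$\bullet$] a given pair has more than $\ell^2$ differences on a given cell, although $T_{ij}\le t_1$ throughout the cell;
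\item[$\bullet$] a given window has more than $\ell^6$ crossovers in sampled material by time $t_1$.
\end{enumerate}
Since $\ell=\beta\log R$, with high probability none of them occurs anywhere.

Consider then a clean block with partition $\pi$. The sites where two genomes of the same class have $T_{ij}>t_1$ have total length $O(\alpha/\ell^3)$. So do the cells which contain one of the crossovers above. As the block has length about $\alpha/\ell^2$, it contains a site $y$ of neither kind. At $y$, genomes of the same class have coalesced by time $t_1$. Genomes of different classes have not, for otherwise $T_{ij}\le t_1$ would hold on the whole cell of $y$. The rank of the block thus equals $r(y)$ at time $t_1$.

By Lemma \ref{lem:count}, a window with score at least $k$ has had at least $k$ coalescences by time $t_1$. It has at most $n+\ell^6$ lineages, so this has probability $\tO(t_1^k)=\tO(\alpha^{-k})$. The sum over all windows is $\tO(R\alpha^{-k-1})$, which tends to $0$ because $(k+1)\beta>1$.

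\subsection{Power}
Work under $\tP_{x,t}$, on the event of Proposition \ref{p:local}. For $y\in C_0$, let $S(y)=\{i:y\in H_i\}$. If $i,j\in S(y)$ then $T_{ij}(y)\le t$. Other pairs have not coalesced at $y$ by time $t$. Up to time $\alpha^{-3/4}$ the process $\G_{C_0}$ has $\tO(\alpha^{1/4})$ lineages with high probability, so a coalescence in $[t,\alpha^{-3/4}]$ has probability $o(1)$. Hence we may assume that $T_{ij}(y)>\alpha^{-3/4}$ for all these other pairs.

With high probability, the endpoints of the sets $H_i$ cut $C_0$ into intervals longer than $\alpha/\ell^{3/2}$. Each such interval contains a block. On this block, a pair in $S(y)$ has $O(1/\ell)$ differences on average, and any other pair has on average at least $c\alpha^{1/4}/\ell^9$ differences in each cell. So with high probability all these blocks are clean, with rank $(|S(y)|-1)_+$. The endpoints of different $H_i$ are almost surely distinct. The score of a window containing $C_0$ is therefore at least
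$$V\big((|S|-1)_+\big)=V(|S|)-V\big(\1_{S\ne\emptyset}\big)=\sum_{i=1}^nc(H_i)-c\Big(\bigcup_{i=1}^nH_i\Big)=K_n .$$
The test thus rejects with probability at least $\P(K_n\ge k)-o(1)$. \hfill$\square$

\appendix
\section{Technical results}

\begin{proof}[Proof of Lemma \ref{lem:path}]
Let $y=\ell/\alpha$, and let $T$ be the time at which the number $X$ of carriers reaches $\lceil yN\rceil$. Conditioning on fixation is a Doob transform, so it changes neither the holding times nor the probability of returning to a given state $j$. The gambler's ruin formula shows that the probability of never returning to $j$ is at least $c\max(\sigma,1/j)$. The mean holding time is at most $2/(jN)$. Hence
$$\E[T]\le C\sum_{j\le yN+1}\frac{\min(j,1/\sigma)}{jN}\le\frac{C\log\ell}\alpha .$$
After $T$ the fixation probability is at least $1-e^{-2\ell}$, so we may drop the conditioning.

Let $\psi_v=\log(\xi_v/(1-\xi_v))$ and $T'=T+2|\psi_T|/\alpha$. While $\xi\in[y/3,1-y/3]$, Taylor's formula shows that $\psi$ has drift
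$$\alpha+O\big(\alpha^3/N^2\big)+O\big(1/(\xi(1-\xi))\big),$$
and that its martingale part has variance rate $O(1/(\xi(1-\xi)))$. Stop at $T'$, or earlier if $|\psi_v-\psi_T-\alpha(v-T)|$ exceeds $1$. Up to this time,
$$\int\frac{dv}{\xi(1-\xi)}=\int\big(2+e^\psi+e^{-\psi}\big)\,dv\le C\Big(\tau+\frac1{\alpha y}\Big)=O(1/\ell),$$
and $\alpha^3\tau/N^2\to0$. By Doob's inequality, $\psi_v-\psi_T-\alpha(v-T)\to0$ in probability, uniformly on $[T,T']$.

In particular $1-\xi_{T'}=(1+o(1))y$. The probability that $\xi$ later falls by a further $y$ is at most $e^{-2\ell}$. Finally, $V=T+|\psi_T|/\alpha$ is such that $\alpha(V-\tau)/\log\ell$ is tight. All the assertions follow by considering separately the ranges $v\le T$, $T\le v\le T'$ and $v\ge T'$.
\end{proof}

The second lemma says that the likelihood ratios \eqref{Z} at distant sites are almost uncorrelated. The proof uses a Lyapunov function corrected by the linkage disequilibrium.

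\begin{lem}\label{lem:two}
There is a constant $C$ such that, if $d=|x-y|\ge C\alpha^2$ and $t,t'\le1$,
$$\frac1{N^2}\sum_{i,j}\E_0\big[Z_{(x,t,i)}Z_{(y,t',j)}\big]\le\exp(C\alpha^4/d).$$
\end{lem}

\begin{proof}
Assume $t\ge t'$. Let $X$ and $Y$ be the sizes of the two families, and $g$ the proportion of individuals who belong to both. Put
$$e=XY/N^2,\qquad D=g-e,\qquad\omega=g+e,\qquad\rho=2d/N\le1.$$
At a birth, the child and the individual who dies have independent types, and the child belongs to both families with probability $g-\rho D$. The increments at a birth therefore satisfy $\E[\Delta X]=\E[\Delta Y]=0$ and
$$\E[\Delta X\Delta Y]=(2-\rho)D,\quad\E|\Delta X\Delta Y|\le3\omega,\quad\E[\Delta g]=-\frac{\rho D}N,\quad\E|\Delta g|+\E|\Delta D|\le\frac{C\omega}N .$$
Write $u=u(X)$ and $v=\cosh\sigma X$, and let $u',v'$ be the same functions of $Y$. Then $\sigma u\le v$ and
$$\Delta u=v\,\Delta X+\gamma u\,(\Delta X)^2,\qquad\Delta v=(\sinh\sigma)^2u\,\Delta X+\gamma v\,(\Delta X)^2 .$$
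In particular $|\Delta v|\le C\sigma v|\Delta X|$. Consider the killed generator
$$\LL f=\frac{N^2}2\E[\Delta f]-\gamma\big(X(N-X)+Y(N-Y)\big)f .$$
As $N^2\E[(\Delta X)^2]/2=X(N-X)$, we have $\LL(uu')=N^2\E[\Delta u\Delta u']/2$ and $\LL(vv')=N^2\E[\Delta v\Delta v']/2=O(\alpha^2)vv'$. The product rule then gives
\begin{align*}
\LL(uu'/N^2)&=vv'\big((1-\rho/2)D+O(\sigma\omega)\big),\\
\LL(Dvv')&=vv'\big(-dD+O(\alpha^2\omega)\big),\\
\LL(gvv')&=vv'\big(-dD+O(\alpha^2\omega)\big).
\end{align*}
Since $d\le N$, the function $f_0=uu'/N^2+(1-\rho/2)Dvv'/d$ satisfies $\LL f_0\le C_1\alpha^2\omega vv'/d$ for some constant $C_1$. Set
$$f=f_0+2C_1\alpha^2gvv'/d^2 .$$
If $d/\alpha^2$ is large enough, then $\LL(gvv')\le d\,vv'(-g+3e)/2$, and so $\LL f\le4C_1\alpha^2evv'/d$.

From $z\coth z\le1+z$ we get $Xv\le4\alpha u$, and hence $evv'\le16\alpha^2uu'/N^2$. As $D\ge-e$, it follows that
$$f\ge(1-16\alpha^2/d)\,uu'/N^2\qquad\text{and}\qquad\LL f\le C\alpha^4f/d .$$
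By Gronwall's lemma, the conditional expectation of $uu'/N^2$ at time $0$, weighted by the killing during $[-t',0]$, is at most $\exp(C\alpha^4/d)$ times the value of $f$ at time $-t'$. At that time $Y=1$ and $u'=1$. Averaging over $j$ replaces $g$ by $e$ and $D$ by $0$, so the average of $f$ is at most $(1+C\alpha^4/d^2)u/N^2$. Finally, by \eqref{mart}, $u(X)$ weighted by the killing during $[-t,-t']$ has mean one. This proves the lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BES} N.~H. Barton, A.~M. Etheridge and A.~K. Sturm. Coalescence in a random background. \emph{Ann. Appl. Probab.} 14:754--785, 2004.
\bibitem{BS} R. Brink-Spalink and C. Smadi. Genealogies of two linked neutral loci after a selective sweep in a large population of stochastically varying size. arXiv:1502.03837, 2015.
\bibitem{DS} R. Durrett and J. Schweinsberg. A coalescent model for the effect of advantageous mutations on the genealogy of a population. \emph{Stochastic Process. Appl.} 115:1628--1657, 2005.
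\bibitem{EPW} A. Etheridge, P. Pfaffelhuber and A. Wakolbinger. An approximate sampling formula under genetic hitchhiking. \emph{Ann. Appl. Probab.} 16:685--729, 2006.
\bibitem{FKP} A.~F. Feder, S. Kryazhimskiy and J.~B. Plotkin. Identifying signatures of selection in genetic time series. \emph{Genetics} 196:509--522, 2014.
\bibitem{Hud83} R.~R. Hudson. Properties of a neutral allele model with intragenic recombination. \emph{Theor. Popul. Biol.} 23:183--201, 1983.
\bibitem{Hud94} R.~R. Hudson, K. Bailey, D. Skarecky, J. Kwiatowski and F.~J. Ayala. Evidence for positive selection in the superoxide dismutase (Sod) region of \emph{Drosophila melanogaster}. \emph{Genetics} 136:1329--1340, 1994.
\bibitem{IS} Yu.~I. Ingster and I.~A. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.
\bibitem{JS} P.~A. Jenkins and D. Span\`o. Exact simulation of the Wright--Fisher diffusion. \emph{Ann. Appl. Probab.} 27:1478--1509, 2017.
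\bibitem{KHL} N.~L. Kaplan, R.~R. Hudson and C.~H. Langley. The ``hitchhiking effect'' revisited. \emph{Genetics} 123:887--899, 1989.
\bibitem{KS} Y. Kim and W. Stephan. Detecting a local signature of genetic hitchhiking along a recombining chromosome. \emph{Genetics} 160:765--777, 2002.
\bibitem{Leo} S. Leocard. Selective sweep and the size of the hitchhiking set. \emph{Adv. Appl. Probab.} 41:731--764, 2009.
\bibitem{MSH} J. Maynard Smith and J. Haigh. The hitch-hiking effect of a favourable gene. \emph{Genet. Res.} 23:23--35, 1974.
\bibitem{Nie} R. Nielsen, S. Williamson, Y. Kim, M.~J. Hubisz, A.~G. Clark and C. Bustamante. Genomic scans for selective sweeps using SNP data. \emph{Genome Res.} 15:1566--1575, 2005.
\bibitem{PS} P. Pfaffelhuber and A. Studeny. Approximating genealogies for partially linked neutral loci under a selective sweep. \emph{J. Math. Biol.} 55:299--330, 2007.
\bibitem{RHGS} M.~D. Rasmussen, M.~J. Hubisz, I. Gronau and A. Siepel. Genome-wide inference of ancestral recombination graphs. \emph{PLoS Genet.} 10:e1004342, 2014.
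\bibitem{SGE} J.~G. Schraiber, R.~C. Griffiths and S.~N. Evans. Analysis and rejection sampling of Wright--Fisher diffusion bridges. \emph{Theor. Popul. Biol.} 89:64--74, 2013.
\bibitem{SD} J. Schweinsberg and R. Durrett. Random partitions approximating the coalescence of lineages during a selective sweep. \emph{Ann. Appl. Probab.} 15:1591--1651, 2005.
\bibitem{TS} J. Terhorst and Y.~S. Song. Fundamental limits on the accuracy of demographic inference based on the sample frequency spectrum. \emph{Proc. Natl. Acad. Sci. USA} 112:7677--7682, 2015.
\bibitem{TCP} K.~M. Teshima, G. Coop and M. Przeworski. How reliable are empirical genomic scans for selective sweeps? \emph{Genome Res.} 16:702--712, 2006.
\bibitem{Wat} G.~A. Watterson. Estimating and testing selection: the two-alleles, genic selection diffusion model. \emph{Adv. Appl. Probab.} 11:14--30, 1979.
\end{thebibliography}

\end{document}
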